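\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}
\usepackage[margin=2cm]{geometry}
\setlist{topsep=3pt,itemsep=1pt,parsep=0pt}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pd}{\Pi_{\rm dir}}
\newcommand{\Pp}{\Pi_{\rm ps}}
\newcommand{\Ps}{\Pi_{\rm st}}

\begin{document}

\title{Constructions of $\Z$-cyclic whist tournaments of all large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The problem of generating a whist tournament by cyclic shifts of a single round goes back to Moore in 1896. This paper settles it for all sufficiently large orders. We prove that a cyclic difference family of any fixed linear pattern, with any small prescribed hole, exists unless it is ruled out by counting or by summing a function of the differences. Filling the hole gives a $\Z$-cyclic whist tournament, and even a $\Z$-cyclic triplewhist tournament, for every large $v\equiv0,1\pmod4$. We also determine all large orders of $\Z$-cyclic directed and patterned starter whist tournaments, and prove Horton's conjecture on strong starters for all large cyclic groups.
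\end{abstract}

\section{Introduction}

A whist tournament is a schedule of two-against-two games that is balanced both for partners and for opponents. Such schedules are among the oldest combinatorial designs. Background can be found in \cite{and,af}.

\begin{Definition}
Let $v\equiv0,1\pmod4$. A {\em table} $(a,b,c,d)$ consists of four players. The pairs $\{a,c\},\{b,d\}$ are {\em partners}, the pairs $\{a,b\},\{c,d\}$ are {\em opponents of the first kind}, and the pairs $\{a,d\},\{b,c\}$ are {\em opponents of the second kind}. A {\em round} is a set of $\lfloor v/4\rfloor$ disjoint tables. A {\em whist tournament} Wh$(v)$ is a set of rounds on $v$ players in which any two players are partners once and opponents twice. It is
\begin{enumerate}
\item[$(1)$] a {\em triplewhist tournament} TWh$(v)$ if any two players are opponents of each kind once;
\item[$(2)$] a {\em directed whist tournament} DWh$(v)$ if every ordered pair of distinct players occurs once among the pairs $(a,b),(b,c),(c,d),(d,a)$ of the tables.
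\end{enumerate}
\end{Definition}

A tournament is \emph{$\Z$-cyclic} if its players form $\Z_v$ (for odd $v$) or $\Z_{v-1}\cup\{\infty\}$ (for even $v$) and its rounds are the translates of one \emph{initial round}. We take the initial round to be the one in which $0$ sits out or partners $\infty$. If all other partner pairs of this round have the form $\{x,-x\}$, we have a \emph{$\Z$-cyclic patterned starter} tournament, or ZCPS-Wh$(v)$.

It has been known since the 1970s that a Wh$(v)$ exists for every $v\equiv0,1\pmod4$; see \cite{and}. The $\Z$-cyclic problem, already studied by Moore \cite{moore}, has remained open. The following are the basic infinite families.

\begin{Lemma}{\rm\cite{moore,bur}}
Let $p\equiv1\pmod4$ be a prime. There is a $\Z$-cyclic TWh$(3p+1)$. If $p\geq29$, there is also a $\Z$-cyclic TWh$(p)$.
\end{Lemma}

\begin{Lemma}{\rm\cite{wat}}
There is a ZCPS-Wh$(v)$ if every prime factor of $v$ is congruent to $1$ modulo $4$.
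\end{Lemma}

Many more orders have been reached by product and frame constructions and by computer (see, e.g., \cite{afl,gl,hg,ccfw}). To our knowledge, all the infinite families obtained so far restrict the prime factors of $v$ or of $v-1$. For patterned starter tournaments some restriction is unavoidable, as was shown by Abel, Anderson and Finizio \cite{aaf} and by Hu and Ge \cite{hg}.

Chang, Costa, Feng and Wang \cite{ccfw} placed these restrictions in a wider setting. For $n\equiv1\pmod4$, a \emph{partitionable set} PS$(n)$ is a set of pairs $\{x,y\}$ in $\Z_n$ such that the elements $\pm x,\pm y$ cover $\Z_n\setminus\{0\}$ exactly once, and so do the elements $\pm(x+y),\pm(x-y)$. For $n\equiv3\pmod4$ and nonzero $\alpha,\beta\in\Z_n$, an \emph{almost partitionable set} APS$(n,\alpha,\beta)$ is defined in the same way, with the two lists covering $\Z_n\setminus\{0,\pm\alpha\}$ and $\Z_n\setminus\{0,\pm\beta\}$, respectively. Put $\sigma_n=n/3$ if $3\mid n$, and $\sigma_n=0$ otherwise.

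\begin{Lemma}\label{psnec}{\rm\cite{ccfw}}
If a PS$(n)$ exists, then $3\nmid n$. If an APS$(n,\alpha,\beta)$ exists, then $2\alpha^2-\beta^2\equiv\sigma_n\pmod n$.
\end{Lemma}

Our main result is the following theorem. The necessity of its conditions is known, and the existence statements are new.

\begin{Theorem}\label{main}
There is a constant $v_0$ such that the following hold for all $v\geq v_0$ with $v\equiv0,1\pmod4$.
\begin{enumerate}
\item[$(1)$] There exists a $\Z$-cyclic TWh$(v)$, and hence a $\Z$-cyclic Wh$(v)$.
\item[$(2)$] There exists a $\Z$-cyclic DWh$(v)$ if and only if $v\equiv1\pmod4$.
\item[$(3)$] There exists a ZCPS-Wh$(v)$ if and only if
$$\left\{\begin{array}{ll}
&v\equiv1,5\pmod{12};\\
{\rm or}&v\equiv0,8\pmod{12},\ \mbox{and $v-1$ is not squarefree};\\
{\rm or}&v\equiv4\pmod{12},\ \mbox{and $v-1=3^ew$ with $e$ odd and $w\equiv1\pmod 3$}.
\end{array}\right.$$
\end{enumerate}
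\end{Theorem}

Three related problems are solved along the way. In a \emph{generalized whist tournament} $(t,k)$-GWhD$(v)$ \cite{afgl}, a table consists of $k$ players split into teams of size $t$, and any two players are teammates $t-1$ times and opponents $k-t$ times. A \emph{strong starter} in $\Z_n$ is a partition of $\Z_n\setminus\{0\}$ into pairs $\{x,y\}$ whose differences $\pm(x-y)$ cover $\Z_n\setminus\{0\}$ and whose sums $x+y$ are distinct and nonzero. Horton \cite{hor} conjectured that every abelian group of odd order greater than $9$ has a strong starter, and proved this for orders prime to $3$. The recent work \cite{skew} concerns the more special skew starters, which can exist in $\Z_n$ only if $3\nmid n$.

\begin{Theorem}\label{second}
\begin{enumerate}
\item[$(1)$] For all sufficiently large $n$, the conditions of Lemma \ref{psnec} are sufficient.
\item[$(2)$] Let $k\geq4$ be even and $t\mid k$. There exists a $\Z$-cyclic $(t,k)$-GWhD$(v)$ for all sufficiently large $v\equiv0,1\pmod k$.
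\item[$(3)$] There exists a strong starter in $\Z_n$ for all sufficiently large odd $n$.
\end{enumerate}
\end{Theorem}

We do not compute the thresholds, and the orders below them are not settled here.

Two steps of the proof have counterparts in the work of Shan, Wang, Chang and Wang \cite{swcw} on two-dimensional optical orthogonal codes of weight three. They detect an obstruction by adding up all the differences of a code \cite[Lemma 3.1]{swcw}. They then cover the differences outside a hole and fill the hole with a small code that carries the irregularity \cite[Section 4]{swcw}. We take analogous steps for arbitrary linear patterns. For a tournament, the hole receives the table of $\infty$.

In \cite{swcw} the structures with holes come from Skolem-type sequences and holey designs. Here they come from absorption, and several ideas are borrowed. Turning signed solutions into genuine ones by local exchanges is due to Keevash \cite{kee}. Building one absorber for all subsets of a random reserve follows Delcourt and Postle \cite{dp}. Organizing an absorber along a sparse graph follows Montgomery \cite{mon}, and restoring regularity by fractional weights follows \cite{gklo}. The closest results in groups are those of M\"uyesser and Pokrovskiy \cite{mp} for the forms $x,y,x+y$, and of Bowtell and Keevash \cite{bk} for the forms $x,y,x+y,x-y$ of the toroidal queens problem. The step that lets us treat every pattern is the carrying procedure of Section \ref{signed}.

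Section 2 restates the problems in terms of linear forms, and Section 3 finds the obstructions. Section 4 states the existence theorem for families with holes and explains how to fill them. Auxiliary configurations are collected in Section 5. Signed families and families with holes are constructed in Sections 6 and 7. Theorems \ref{main} and \ref{second} are proved in Section 8.

\section{Description by linear forms}

Write $[r]=\{1,\ldots,r\}$. The integer $n$ is always odd.

\begin{Definition}
A {\em pattern} $\Pi$ consists of linear forms $L_1,\ldots,L_r$ in $d$ variables with integer coefficients, where $r\geq3$, and a colour $c(j)$ for each $L_j$. Each colour is declared {\em directed} or {\em undirected}. Let $r_c$ be the number of forms of colour $c$. We require positive integers $D$ and $\kappa$ such that
\begin{enumerate}
\item[$(1)$] for all $i\neq j$, some $b\in\Z^d$ satisfies $L_i(b)=0$ and $L_j(b)=D$;
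\item[$(2)$] $r_c=\kappa$ for every directed colour and $r_c=\kappa/2$ for every undirected colour.
\end{enumerate}
\end{Definition}

Let $\gcd(n,2D)=1$. By $(1)$, no $L_i$ is a rational multiple of another, and $(L_i,L_j)$ maps $\Z_n^d$ onto $\Z_n^2$ whenever $i\neq j$.

For each colour $c$ and each $y\in\Z_n$ take a \emph{point} $[y]_c$, identifying $[y]_c$ with $[-y]_c$ when $c$ is undirected. Let $V^0$ be the set of all points, and $V$ the set of those with $y\neq0$. The \emph{points of} $x\in\Z_n^d$ are $[L_j(x)]_{c(j)}$, $j\in[r]$. If they are $r$ distinct members of $V$, then $x$ is \emph{proper} and its points form a \emph{block}. A subset of $V$ is \emph{tileable} if it can be partitioned into blocks.

\begin{Definition}
Let $H\subseteq V$. A {\em $\Pi$-family over $\Z_n$ with hole $H$} is a partition of $V\setminus H$ into blocks.
\end{Definition}

We use four patterns.
\begin{itemize}
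\item $\Pi_k$, for even $k\geq4$. The forms $x_1,\ldots,x_k$ have the directed colour $0$. The forms $x_i-x_j$, $i<j$, are divided in any way among undirected colours $1,\ldots,k-1$, with $k/2$ forms in each.
\item $\Pd$. The forms $x_1,\ldots,x_4$ have the directed colour $0$, the forms $x_1-x_3$, $x_2-x_4$ have the undirected colour $1$, and $x_2-x_1$, $x_3-x_2$, $x_4-x_3$, $x_1-x_4$ have the directed colour $2$.
\item $\Pp$. The forms $x,y$ have the undirected colour $0$, and $x-y$, $x+y$ have the undirected colour $1$.
\item $\Ps$. The forms $x,y$ have the directed colour $0$, and $x-y$ and $x+y$ have the undirected colours $1$ and $2$, respectively.
\end{itemize}
All four satisfy $(1)$ with $D=2$, so every odd $n$ is allowed.

The translates of a pair $\{a,b\}\subseteq\Z_n$ cover each pair with difference $\pm(a-b)$ once. The pairs containing $\infty$ are always covered correctly by the translates of a round. Hence a round generates a TWh$(v)$ exactly when each nonzero class $\pm y$ occurs once as a difference of partners and once as a difference of opponents of each kind. Colour $\Pi_4$ according to these three roles. For odd $v$, a $\Z$-cyclic TWh$(v)$ is then given by a $\Pi_4$-family over $\Z_v$ with empty hole. Likewise a $\Z$-cyclic DWh$(v)$ is given by a $\Pd$-family with empty hole.

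A PS$(n)$ is a $\Pp$-family with empty hole, and an APS$(n,\alpha,\beta)$ is one with hole $\{[\alpha]_0,[\beta]_1\}$. The table $(x,y,-x,-y)$ has each of $\pm(x-y)$ and $\pm(x+y)$ twice as an opponent difference, and $(\infty,\alpha,0,-\alpha)$ has $\pm\alpha$ twice. This gives the following known equivalence.

\begin{Lemma}\label{zcps}
A ZCPS-Wh$(v)$ exists if and only if there is a PS$(v)$, or an APS$(v-1,\alpha,\alpha)$ for some $\alpha\neq0$.
\end{Lemma}

\begin{Example}
The tables $(\infty,4,0,5)$ and $(1,2,3,6)$ generate a $\Z$-cyclic TWh$(8)$. The pairs $\{1,5\}$, $\{2,3\}$, $\{4,6\}$ form a PS$(13)$.
\end{Example}

\section{Necessary conditions}

A set $U\subseteq V$ is \emph{balanced} if, for some integer $m$, it has $mr_c$ points of each colour $c$. An \emph{invariant} is a family of functions $f_c:\Z_n\to\mathbb R/\Z$ with $f_c(0)=0$, even when $c$ is undirected, such that
\begin{equation}\label{inv}
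\sum_{j=1}^r f_{c(j)}(L_j(x))=0\quad\mbox{for all }x\in\Z_n^d.
\end{equation}
We regard it as a function on $V^0$. Call $U$ \emph{admissible} if it is balanced and every invariant sums to zero on $U$. Every tileable set is admissible.

Let $\partial x\in\Z^{V^0}$ be the formal sum of the $r$ points of $x$. Let $\Lambda$ be the group generated by all $\partial x$, whether or not $x$ is proper. Write $1_U$ for the formal sum of the points of $U$.

\begin{Lemma}\label{dual}
A set $U\subseteq V$ is admissible if and only if $1_U\in\Lambda$.
\end{Lemma}

\begin{proof}
If $1_U\in\Lambda$, then $U$ is clearly admissible. If $1_U\notin\Lambda$, some homomorphism $\chi:\Z^{V^0}\to\mathbb R/\Z$ vanishes on $\Lambda$ but not at $1_U$. Since $\sum_cr_c\chi([0]_c)=\chi(\partial0)=0$, the functions $f_c(y)=\chi([y]_c)-\chi([0]_c)$ form an invariant. If $U$ is balanced, this invariant has sum $\chi(1_U)\neq0$ on $U$.
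\end{proof}

\begin{Lemma}\label{invlist}
\begin{enumerate}
\item[$(1)$] The only invariant of $\Pi_k$ is zero.
\item[$(2)$] In an invariant of $\Pd$, we have $f_0=f_1=0$ and $f_2$ is additive.
\item[$(3)$] The invariants of $\Pp$ and of $\Ps$ are the integer multiples of the one with $f_0(y)=-2y^2/n$ and $f_c(y)=y^2/n$ for $c\neq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $(1)$ and $(2)$, let $g$ be the function attached to a form $x_i-x_j$. Set the other variables to zero, take (\ref{inv}) at $(x_i,x_j)=(a,-b)$, and subtract it at $(a,0)$ and at $(0,-b)$. This gives $g(a+b)=g(a)+g(b)$. If $g$ is even, then $2g=ng=0$, so $g=0$. In $\Pd$ the four forms of colour $2$ add up to zero, so they contribute nothing to (\ref{inv}). In both cases $\sum_if_0(x_i)=0$ remains, whence $f_0=0$.

For $\Ps$, putting $y=0$ gives $f_0=-f_1-f_2$, so $f_0$ is even. Putting $y=\pm x$ gives $f_1(2x)=-2f_0(x)=f_2(2x)$, so $f_1=f_2$. For both patterns in $(3)$, the function $g=f_1$ therefore satisfies $f_0=-2g$ and
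$$g(x+y)+g(x-y)=2g(x)+2g(y).$$
By induction, $g(m)=m^2g(1)$ for all integers $m\geq0$. From $g(n)=0$ and $g(n+1)=g(1)$ we get $n^2g(1)=2ng(1)=0$, so $ng(1)=0$. Conversely, the stated functions satisfy (\ref{inv}).
\end{proof}

\begin{Lemma}\label{psadm}
For $\Pp$ and $n\equiv1\pmod4$, the set $V$ is admissible if and only if $3\nmid n$. For $n\equiv3\pmod4$, the set $V\setminus\{[\alpha]_0,[\beta]_1\}$ is admissible if and only if $2\alpha^2-\beta^2\equiv\sigma_n\pmod n$.
\end{Lemma}

\begin{proof}
Both sets are balanced. The integer $(n^2-1)/8$ is congruent to $1$ modulo $3$ if $3\mid n$, and to $0$ otherwise. Hence
\begin{equation}\label{squares}
\sum_{y=1}^{(n-1)/2}y^2=\frac{n(n^2-1)}{24}\equiv\sigma_n\pmod n.
\end{equation}
The generating invariant of Lemma \ref{invlist}$(3)$ thus has sums $-\sigma_n/n$ and $(2\alpha^2-\beta^2-\sigma_n)/n$ on the two sets.
\end{proof}

In particular Lemma \ref{psnec} follows. The next fact is also known.

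\begin{Lemma}\label{nodir}
There is no $\Z$-cyclic DWh$(v)$ with $v\equiv0\pmod4$.
\end{Lemma}

\begin{proof}
The differences of the finite ordered opponent pairs of the initial round would cover $\Z_{v-1}\setminus\{0\}$ once, so their sum would be zero. A finite table contributes $0$, but the table $(\infty,a,0,b)$ contributes $b-a\neq0$.
\end{proof}

\section{Families with ``holes''}

The following theorem says that, for small holes, Section 3 has found every obstruction. It is proved in Section \ref{holes}.

\begin{Theorem}\label{holey}
For every pattern $\Pi$ there are $\varepsilon>0$ and $n_0$ with the following property. Let $n\geq n_0$ and $\gcd(n,2D)=1$, and let $H\subseteq V$ satisfy $|H|\leq\varepsilon n$. Then a $\Pi$-family over $\Z_n$ with hole $H$ exists if and only if $V\setminus H$ is admissible.
\end{Theorem}

We shall fill holes in two ways. Both constructions are immediate from the definitions.

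\begin{Construction}\label{fill1}
Let $B\subseteq\Z_n$ be a $(k-1)$-set containing $0$ whose pairs have distinct differences up to sign. Give these pairs the colours $1,\ldots,k-1$, with $k/2-1$ pairs of each colour. Let $H$ consist of $[b]_0$ for $b\in B\setminus\{0\}$, and of $[a-b]_c$ for each pair $\{a,b\}$ of colour $c$. Then the vectors of a $\Pi_k$-family with hole $H$, together with $B\cup\{\infty\}$, form a round on $\Z_n\cup\{\infty\}$ in which each nonzero difference class occurs once in each colour $1,\ldots,k-1$.
\end{Construction}

\begin{Construction}\label{fill2}
Let $s,s'\in\Z_n$ be nonzero with $s'\neq\pm s$. Let $\{a_1,b_1\}$ and $\{a_2,b_2\}$ be disjoint pairs of nonzero elements, with sums $s$ and $-s$, and with distinct differences up to sign. Then these two pairs, together with a $\Ps$-family with hole
$$\{[a_1]_0,[b_1]_0,[a_2]_0,[b_2]_0,[a_1-b_1]_1,[a_2-b_2]_1,[s]_2,[s']_2\},$$
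form a strong starter in $\Z_n$.
\end{Construction}

\section{Auxiliary configurations}

In Sections 5--7 the pattern is fixed, $\gcd(n,2D)=1$, and $n$ is sufficiently large. Implied constants depend only on the pattern. We repeatedly use the following observation.
\begin{itemize}
\item[$(*)$] Let $a\in\Z_n$, and let $m_1,\ldots,m_s$ be integers of size $O(1)$, not all zero. For uniformly random $h\in\Z_n^s$, the expression $a+\sum_tm_th_t$ takes any given value with probability $O(1/n)$.
\end{itemize}
We call such an expression \emph{nonconstant}, and call $\{t:m_t\neq0\}$ its \emph{support}.

\subsection{Cubes}

\begin{Lemma}\label{dirs}
For $i\neq j$ there is $b_{ij}\in\Z^d$ with $L_i(b_{ij})=0$ and $L_j(b_{ij})=D$ such that
\begin{enumerate}
\item[$(1)$] $L_l(b_{ij})\neq0$ for all $l\neq i$;
\item[$(2)$] if a form $L=L_l\pm L_{l'}$ with $l\neq l'$ vanishes at $b_{ij}$, then $L(x)\neq0$ for every $x\in\Z_n^d$ with $L_i(x)\neq0$.
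\end{enumerate}
\end{Lemma}

\begin{proof}
The integer solutions of $L_i=0$, $L_j=D$ form a coset of a lattice, and they span the rational kernel of $L_i$. So a form that is not a multiple of $L_i$ does not vanish identically on this coset. We may therefore choose $b_{ij}$ so that, among the forms $L_l$ and $L_l\pm L_{l'}$, only multiples of $L_i$ vanish at it. This gives $(1)$.

In $(2)$, the form $L$ is a multiple of $L_i$. Take $b\in\Z^d$ with $L_{l'}(b)=0$ and $L_l(b)=D$. Then $L(b)=D$, so $L_i(b)L=DL_i$ as integer forms. The claim follows because $D$ is a unit of $\Z_n$.
\end{proof}

For each $i$, let $b_i$ be one of the vectors $b_{ij}$. For $h\in\Z_n^r$ and $\omega\subseteq[r]$, put $u_\omega(h)=\sum_{i\in\omega}h_ib_i$. For $j\in[r]$, let $i_1<\cdots<i_{r-1}$ be the indices other than $j$. For $h\in\Z_n^{r-1}$ and $\omega\subseteq[r-1]$, put $u^j_\omega(h)=\sum_{t\in\omega}h_tb_{i_tj}$ and $h_\omega=\sum_{t\in\omega}h_t$. A step along $b_i$ or $b_{ij}$ leaves $L_i$ unchanged, so the corresponding terms cancel in pairs in the identities
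\begin{align}
\sum_{\omega\subseteq[r]}(-1)^{|\omega|}\partial(x+u_\omega(h))&=0,\label{full}\\
\sum_{\omega\subseteq[r-1]}(-1)^{|\omega|}\partial(x+u^j_\omega(h))&=\sum_{\omega\subseteq[r-1]}(-1)^{|\omega|}[L_j(x)+Dh_\omega]_{c(j)}.\label{face}
\end{align}

\subsection{Links and switches}

A \emph{link} of a point $p\in V$ is an $(r-1)$-set $S$ such that $S\cup\{p\}$ is a block. Call $x\in\Z_n^d$ \emph{zero-free} if $L_j(x)\neq0$ for all $j$. The points of a zero-free vector need not be distinct.

\begin{Lemma}\label{gadgets}
There is a constant $\eta>0$ such that the following hold for every $F\subseteq V$ with $|F|\leq\eta n$.
\begin{enumerate}
\item[$(1)$] Every $p\in V$ has a link disjoint from $F$.
\item[$(2)$] Let $S,S'$ be disjoint links of $p$. There is a set $W$ of size $O(1)$, disjoint from $F\cup S\cup S'$, such that $W\cup S$ and $W\cup S'$ are tileable.
\item[$(3)$] Let $x$ be zero-free with points $p_1,\ldots,p_r$. There are pairwise disjoint sets $S_1,\ldots,S_r,W\subseteq V\setminus F$ of size $O(1)$ such that $S_j$ is a link of $p_j$, and both $W$ and $W\cup S_1\cup\cdots\cup S_r$ are tileable.
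\end{enumerate}
\end{Lemma}

\begin{proof}
In each part we choose $h$ uniformly at random. By $(*)$, the $O(1)$ points given by nonconstant expressions all lie in $V\setminus F$ with probability $1-O(\eta)-O(1/n)$. It remains to check that unwanted coincidences have probability $O(1/n)$.

$(1)$ Choose $j$ and $x$ with $p=[L_j(x)]_{c(j)}$, and consider $x+hb_j$. Its points other than the $j$th are nonconstant. By Lemma \ref{dirs}, each $(L_l\pm L_{l'})(x+hb_j)$ is nonconstant or is a nonzero constant. So $x+hb_j$ is proper with probability $1-O(1/n)$.

$(2)$ Let $x$ and $x'$ give the blocks $S\cup\{p\}$ and $S'\cup\{p\}$, with $p$ in positions $j$ and $j'$. Write $L_j(x)=y$ and $L_{j'}(x')=\theta y$, where $\theta=\pm1$, and $\theta=1$ if the colour is directed. Consider the two cubes
$$x+u^j_\omega(h)\quad\mbox{and}\quad x'+u^{j'}_\omega(\theta h),\qquad\omega\subseteq[r-1].$$
The two vectors indexed by $\omega$ share the point $[y+Dh_\omega]_{c(j)}$. In each cube, the point in any other position $l$ is shared by the two ends of the edge along which $L_l$ is constant. Count each of these shared points once.

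Each resulting point is given by an expression whose constant term represents a point of $S\cup S'\cup\{p\}$. By Lemma \ref{dirs}$(1)$, it is determined by that point together with its support. If two expressions have different supports, their sum and difference are nonconstant. If they have the same support, they give different points at $h=0$. In either case the points coincide with probability $O(1/n)$.

So we may take all these points distinct. Let $W$ be the set of nonconstant ones. The vectors of the first cube with $|\omega|$ even and those of the second with $|\omega|$ odd tile $W\cup S\cup S'\cup\{p\}$. Deleting $x$ leaves a tiling of $W\cup S'$. The opposite parities, with $x'$ deleted, tile $W\cup S$.

$(3)$ Consider the points $p_{l,\omega}=[L_l(x+u_\omega(h))]_{c(l)}$ for $\emptyset\neq\omega\subseteq[r]\setminus\{l\}$. The expression for $p_{l,\omega}$ has support $\omega$. For distinct $l,l'\notin\omega$, the expression $(L_l\pm L_{l'})(x+u_\omega(h))$ is nonconstant or is a nonzero constant, by Lemma \ref{dirs}$(2)$ and because $x$ is zero-free. So we may take the $p_{l,\omega}$ distinct from each other and from $p_1,\ldots,p_r$.

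Let $S_j=\{p_{l,\{j\}}:l\neq j\}$ and $W=\{p_{l,\omega}:|\omega|\geq2\}$. The point $p_{l,\omega}$ belongs to the vectors indexed by $\omega$ and by $\omega\cup\{l\}$. Hence the vectors $x+u_\omega(h)$ with $|\omega|$ even and positive tile $W\cup S_1\cup\cdots\cup S_r$, and those with $|\omega|$ odd and at least $3$ tile $W$.
\end{proof}

A \emph{switch} for a set $Z$ is a set $W$ disjoint from $Z$ such that $W$ and $W\cup Z$ are both tileable. We say that the switch is \emph{on} when the tiling of $W\cup Z$ is used, and \emph{off} when that of $W$ is used.

\begin{Construction}\label{switch}
Let $x$ be zero-free, and let $S_1,\ldots,S_r$ be any pairwise disjoint links of its $r$ points. If $|F|\leq\eta n/2$, then $S_1\cup\cdots\cup S_r$ has a switch of size $O(1)$ disjoint from $F$.
\end{Construction}

\begin{proof}
Take $S_1',\ldots,S_r',W_0$ from Lemma \ref{gadgets}$(3)$. Then take $W_j$ from Lemma \ref{gadgets}$(2)$ for each pair $S_j,S_j'$. At each step avoid $F$ and all sets already present. Let $W=W_0\cup\bigcup_j(S_j'\cup W_j)$. To tile $W$, use $W_0$ and the sets $W_j\cup S_j'$. To tile $W\cup\bigcup_jS_j$, use $W_0\cup\bigcup_jS_j'$ and the sets $W_j\cup S_j$.
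\end{proof}

Switches will be arranged along the following digraphs, known as superconcentrators.

\begin{Lemma}\label{super}{\rm\cite{pip}}
For every $m\geq1$ there is an acyclic digraph with $O(m)$ nodes and arcs, having $m$ inputs of indegree zero and $m$ other nodes, the outputs, of outdegree zero, such that for every $k\leq m$ any $k$ inputs can be joined to any $k$ outputs, in some order, by $k$ node-disjoint paths.
\end{Lemma}

\subsection{Nearly complete tilings}

The next lemma is the case of \cite[Theorem 1.2]{egj} with $\delta=1/2$ and one constant weight function.

\begin{Lemma}\label{nibble}{\rm\cite{egj}}
Let $\gamma=1/(100r^2)$ and let $\Delta$ be sufficiently large. Suppose that an $r$-uniform hypergraph has degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and $e$ edges, where $\Delta^{3/2}\leq e\leq\exp(\Delta^{\gamma^2})$. Then it has a matching of size at least $(1-\Delta^{-\gamma})e/\Delta$.
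\end{Lemma}

\begin{Lemma}\label{near}
There are constants $\delta,\xi>0$ such that every balanced $W\subseteq V$ with $|V\setminus W|\leq\delta n$ has a tileable subset missing at most $n^{1-\xi}$ points of $W$.
\end{Lemma}

\begin{proof}
We first find a fractional tiling. Let $\Omega$ be the set of proper vectors whose points lie in $W$. Let $E$ be the space of real functions $g$ on $W$ having the same mean $\mu(g)$ on every colour, with the maximum norm. For $g\in E$, let $g_0$ equal $g-\mu(g)$ on $W$ and $0$ on $V^0\setminus W$. Define
$$w_g(x)=\frac1{\kappa n^{d-1}}\Big(\mu(g)+\sum_{l=1}^rg_0\big([L_l(x)]_{c(l)}\big)\Big),\qquad (Pg)(p)=\sum_{x\in\Omega:\ p\ {\rm is\ a\ point\ of}\ x}w_g(x).$$
The sum of $Pg$ over colour $c$ is $r_c\sum_{x\in\Omega}w_g(x)$. Since $W$ is balanced, $P$ maps $E$ to itself.

Fix $p\in W$. There are $\kappa$ pairs $(j,y)$ with $p=[y]_{c(j)}$. On each fibre $L_j(x)=y$, every other form is uniformly distributed, and $g_0$ has sum zero on each colour. So $w_g$ sums to $g(p)/\kappa$ over the fibre. The proportion of the fibre outside $\Omega$ is $O(\delta)$: this bounds the proportion having a point outside $W$, and the proof of Lemma \ref{gadgets}$(1)$ shows that the proportion of improper vectors is $O(1/n)$. Thus $\|Pg-g\|=O(\delta)\|g\|$.

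For small $\delta$, it follows that $P$ is invertible and that $g=P^{-1}1$ satisfies $\|g-1\|=O(\delta)$. The weights $w_g(x)$ are then positive and $O(n^{1-d})$. Give each block in $W$ the total weight of the vectors that produce it. The blocks through any point of $W$ have total weight $1$, and those through any two points have total weight $O(1/n)$.

Keep each block independently, with probability $n^{1/2}$ times its weight. By Chernoff's inequality, with positive probability all degrees are within $n^{1/3}$ of $n^{1/2}$ and all codegrees are at most $n^{1/4}$. Lemma \ref{nibble} with $\Delta=n^{1/2}+n^{1/3}$ leaves $O(n^{1-\gamma/2})$ points uncovered. Take $\xi=\gamma/3$.
\end{proof}

\section{Constructions for signed families}\label{signed}

A \emph{term} is an expression $\partial x$ or $-\partial x$. In this section $\|f\|$ denotes the sum of the absolute values of the coefficients of $f$.

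\subsection{Short signed sums}

Write $\Z[\Z_n]=\Z[T]/(T^n-1)$, and let $I=(1-T)$ be its augmentation ideal. For $l\geq1$, an \emph{$l$-difference} is an element $T^y\langle h_1,\ldots,h_l\rangle$, where
$$\langle h_1,\ldots,h_l\rangle=(1-T^{h_1})\cdots(1-T^{h_l}).$$
The negative of an $l$-difference is again one, since $-(1-T^h)=T^h(1-T^{-h})$. The \emph{image in colour $c$} of an element of $\Z[\Z_n]$ is obtained by replacing $T^y$ with $[y]_c$. By (\ref{face}), the image of an $(r-1)$-difference in any colour is a sum of $2^{r-1}$ terms. In particular, the image of $I^{r-1}$ lies in $\Lambda$.

\begin{Lemma}\label{diffs}
For $1\leq l\leq r-1$, every $g\in I^l$ is a sum of $O(\|g\|\log^{l-1}n)$ $l$-differences.
\end{Lemma}

\begin{proof}
This is clear for $l=1$. Let $g\in I^{l+1}$ be a sum of $N$ $l$-differences. We simplify this sum, counting as the cost the number of $(l+1)$-differences discarded.

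A factor $T^y$ can be dropped at cost one. The identity
$$1-T^{a+b}=(1-T^a)+(1-T^b)-(1-T^a)(1-T^b)$$
makes $\langle h_1,\ldots,h_l\rangle$ additive in each argument, at cost one for each use. So at bounded cost we can replace $\langle a,2b,\ldots\rangle$ by $\langle2a,b,\ldots\rangle$, and $\langle a,b+1,\ldots\rangle$ by $\langle a,b,\ldots\rangle+\langle a,1,\ldots\rangle$. Following the binary expansion of $b$ turns $\langle a,b,\ldots\rangle$ into $\langle ab,1,\ldots\rangle$ at cost $O(\log n)$. Doing this for every argument and adding up, we turn $g$ into a single element $\langle h,1,\ldots,1\rangle$ at cost $O(N\log n)$.

This element lies in $I^{l+1}=(1-T)^{l-1}I^2$. Multiplication by $1-T$ is injective on $I$, so $1-T^h\in I^2$. The additive map $\Z[\Z_n]\to\Z_n$ with $T^y\mapsto y$ vanishes on $I^2$. Hence $h=0$, and the remaining element is zero.
\end{proof}

\begin{Lemma}\label{short}
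Every $f\in\Lambda$ is a sum of at most $\|f\|(\log n)^{O(1)}$ terms.
\end{Lemma}

\begin{proof}
Assume $f\neq0$. Let $J$ be the augmentation ideal of $\Z[\Z_n^d]$, and let $T_1,\ldots,T_d$ be the standard group generators. The group $J^l/J^{l+1}$ is generated by the products of $l$ factors of the form $1-T_i$. Modulo $J^{l+1}$, multiplying such a product by an integer $m$ is the same as replacing one factor $1-T_i$ by $1-T_i^m$. Treating $l=1,\ldots,r-2$ in turn, we see that every element of $J$ is congruent modulo $J^{r-1}$ to one of norm $O(1)$. The same holds for $I$.

Extend $\partial$ linearly to $\Z[\Z_n^d]$, and write $f=a\,\partial0+\partial\varphi$ with $a\in\Z$ and $\varphi\in J$. The coefficients of $f$ add up to $ra$, so $|a|\leq\|f\|$. Choose $\varphi'\equiv\varphi\pmod{J^{r-1}}$ of norm $O(1)$, and put
$$f'=f-a\,\partial0-\partial\varphi'=\partial(\varphi-\varphi').$$
Then $\|f'\|=O(\|f\|)$. Each $L_j$ induces a ring homomorphism taking $J$ into $I$. So the part of $f'$ in colour $c$ is the image of some $g\in I^{r-1}$.

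We claim that $g$ can be chosen with $\|g\|=O(\|f\|)$. For directed $c$ this is automatic. For undirected $c$, take a preimage $g'\in\Z[\Z_n]$ of norm at most $\|f'\|$. Then $g'-g=\psi-\bar\psi$ for some $\psi\in I$, where the bar is the automorphism $T\mapsto T^{-1}$. Choose $\psi'\equiv\psi\pmod{I^{r-1}}$ of norm $O(1)$. Then $g'-\psi'+\bar\psi'$ is a preimage in $I^{r-1}$ of the required norm.

Now apply Lemma \ref{diffs} with $l=r-1$, followed by (\ref{face}), in each colour.
\end{proof}

\subsection{One list for all admissible subsets}

\begin{Construction}\label{list}
For every nonempty $X\subseteq V$ there is a list of at most $|X|(\log n)^{O(1)}$ terms, with repetitions allowed, such that for every admissible $Y\subseteq X$ some sublist has sum $1_Y$.
\end{Construction}

\begin{proof}
We set up a binary notation in $Q=\Z^{V^0}/\Lambda$ and record the carries needed to add in it.

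Number the pairs $(c,l)$, where $c$ is a colour and $1\leq l\leq r-2$, as $t=1,\ldots,s$, with $l$ nondecreasing. For the $t$th pair, let $e_t(h)$ be the image in colour $c$ of $(1-T^h)(1-T)^{l-1}$. It has norm $O(1)$. Let $Q_t$ be the subgroup of $Q$ generated by $e_t(1),\ldots,e_s(1)$, and let $Q_{s+1}=0$.

The ideal $I^l$ is generated additively by the powers $(1-T)^{l'}$ with $l'\geq l$, and $I^{r-1}$ maps into $\Lambda$. Hence $Q_1$ contains every $[y]_c-[0]_c$, and $e_t(h)\equiv he_t(1)$ modulo $Q_{t+1}$. As $e_t(n)=0$, the order $n_t$ of the cyclic group $Q_t/Q_{t+1}$ divides $n$. In particular $n_t$ is odd.

The \emph{digits of level $t$} are the elements $e_t(2^i)$ with $1\leq2^i<n_t$, and the \emph{value} of such a digit is $2^i$. Each element of $Q_1$ has a unique \emph{standard form}: a sum of distinct digits whose total value at each level $t$ is less than $n_t$. A standard form has $O(\log n)$ digits. For an element of $Q_t$, it uses only levels $t,\ldots,s$. Consider the following rules for rewriting a multiset of digits.
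\begin{enumerate}
\item[(R1)] Replace two copies of one digit by the standard form of their sum.
\item[(R2)] If $n_t>1$, replace the digits of level $t$ that make up the binary expansion of $n_t$ by the standard form of their sum. This form uses only later levels.
\end{enumerate}
There are $O(\log n)$ rules. Each subtracts a fixed element of $\Lambda$ of norm $O(\log n)$, which we call its \emph{carry}.

Suppose that $N\geq1$ digits, all of level at least $t$, have sum zero in $Q$. Apply (R1) at level $t$ for as long as possible. An application to the largest digit lowers the total value at this level by $n_t$. So it occurs at most $N$ times, and each time it creates $O(\log n)$ digits. Any other application keeps the total value at level $t$ and lowers the number of digits of that level by one. Thus there are $O(N\log n)$ applications.

Afterwards the digits of level $t$ are distinct, so their total value is less than $2n_t$. It is divisible by $n_t$, because the whole sum is still zero in $Q$. Hence at most one use of (R2) clears level $t$, leaving $O(N\log^2n)$ digits of later levels. There are $s=O(1)$ levels. Therefore any sum of $N$ digits that lies in $\Lambda$ is a sum of at most $N(\log n)^{O(1)}$ carries.

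For $p\in X$ of colour $c$, let $z_p\in\Z^{V^0}$ be the standard form of $p-[0]_c$. Then $\rho_p=p-[0]_c-z_p$ lies in $\Lambda$ and has norm $O(\log n)$. An admissible $Y\subseteq X$ is balanced, so
$$1_Y=\sum_{p\in Y}\rho_p+\frac{|Y|}{r}\,\partial0+\sum_{p\in Y}z_p.$$
By Lemma \ref{dual} the last sum lies in $\Lambda$. It is therefore a sum of at most $K=|X|(\log n)^{O(1)}$ carries, where $K$ does not depend on $Y$. Take each $\rho_p$ once, $\partial0$ exactly $|X|$ times, and each carry $K$ times. Expanding these into terms by Lemma \ref{short} gives the list.
\end{proof}

\begin{Lemma}\label{zerofree}
Fix $\zeta>0$. If $|X|\leq n^{1-\zeta}$, then the list in Construction \ref{list} can be chosen so that all its vectors are zero-free.
\end{Lemma}

\begin{proof}
The list has length $o(n)$. We make two substitutions, each of which multiplies the length by $O(1)$.

First choose one $h\in\Z_n^r$, and use (\ref{full}) to replace each term by terms with vectors $x+u_\omega(h)$, $\omega\neq\emptyset$. The expression $L_l(x+u_\omega(h))$ is nonconstant unless $\omega=\{l\}$. By $(*)$ and a union bound, $h$ can be chosen so that at most one form vanishes at each new vector.

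Next choose one $h\in\Z_n^{r-1}$. If $L_j(x)=0$ for a vector $x$ of the new list, then (\ref{face}) gives
$$\partial x=\tau_{c(j)}-\sum_{\omega\neq\emptyset}(-1)^{|\omega|}\partial(x+u^j_\omega(h)),\qquad\mbox{where }\ \tau_c=\sum_{\omega\subseteq[r-1]}(-1)^{|\omega|}[Dh_\omega]_c.$$
Replace $\partial x$ by the right-hand side with $\tau_{c(j)}$ omitted. In a sublist with sum $1_Y$, the coefficient of $[0]_c$ is zero. So the signs of its terms containing $[0]_c$ add up to zero, the omitted copies of $\tau_c$ cancel, and the sum is still $1_Y$. For $\omega\neq\emptyset$, each $L_l(x+u^j_\omega(h))$ is nonconstant or equals $L_l(x)\neq0$. By $(*)$ again, some $h$ makes all the vectors zero-free.
\end{proof}

\section{Constructions for families with ``holes''}\label{holes}

A point may occur in very many terms of the list. To obtain disjoint blocks, we represent each occurrence by its own link of that point.

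\begin{Construction}\label{absorber}
Fix $\zeta>0$. Let $H,X\subseteq V$ satisfy $|H|\leq\eta n/4$ and $1\leq|X|\leq n^{1-\zeta}$. Then there is a set $A\subseteq V\setminus(H\cup X)$ of size $o(n)$ such that $A\cup Y$ is tileable for every admissible $Y\subseteq X$. In particular, $A$ is tileable.
\end{Construction}

\begin{proof}
Take the list of Lemma \ref{zerofree}, with vectors $x_1,\ldots,x_M$, where $M=o(n)$. We choose $O(M)$ links and switches one at a time, each disjoint from $H\cup X$ and from all the earlier ones. Lemma \ref{gadgets}$(1)$ and Construction \ref{switch} allow this. A link of $p$ does not contain $p$, so it does not matter whether $p$ lies in $H$ or has been used.

For $t\in[M]$ and $j\in[r]$, choose a link $S_{t,j}$ of the $j$th point of $x_t$. For each $t$, choose a switch for $S_{t,1}\cup\cdots\cup S_{t,r}$.

Let $p$ be a point occurring in the list. Let $m_p$ be the number of pairs $(t,j)$ at which it occurs, and let $k_p$ be the number of these that belong to negative terms. Take the digraph of Lemma \ref{super} with $m=m_p$, identify its inputs with these pairs, and delete all but $k_p$ of its outputs. Fix a block $\{p,p_2,\ldots,p_r\}$, and make the following choices.
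\begin{itemize}
\item Each node $z$ that is not an output gets a link $S_z$ of $p$. For an input $(t,j)$, this is the link $S_{t,j}$ already chosen.
\item Each node $z$ that is not an input gets a set $P_z$, the union of one new link of each of $p_2,\ldots,p_r$.
\item Each arc $zz'$ gets a switch for $S_z\cup P_{z'}$. Each node $z$ that is neither an input nor an output gets a switch for $S_z\cup P_z$.
\end{itemize}
Let $A$ be the union of all the chosen sets. Since $\sum_pm_p=rM$, we have $|A|=O(M)$.

Let $Y\subseteq X$ be admissible, and select a sublist with sum $1_Y$. Turn on the switch of a term if the term is positive and not selected, or negative and selected. Turn off the switches of the other terms. Suppose that $p$ occurs $a$ times in selected positive terms and $b$ times in selected negative terms. Then $a+k_p-b$ of its input links remain uncovered. This number is $k_p+1$ if $p\in Y$, and $k_p$ otherwise. If $p\in Y$, form a block from $p$ and one uncovered input link.

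Now exactly $k_p$ input links of $p$ are uncovered. Join these inputs to the $k_p$ outputs by disjoint paths. Turn on the switches of the arcs on the paths and the switches of the nodes not on the paths, and turn off the rest. This covers every remaining $S_z$ and every $P_z$ exactly once. Doing so for each $p$ tiles $A\cup Y$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{holey}.}
Necessity was noted in Section 3. Let $\varepsilon=\min\{\eta/4,\delta/2\}$, and suppose that $U=V\setminus H$ is admissible.

By repeated use of Lemma \ref{gadgets}$(1)$, every point has at least $\eta n/(2r)$ pairwise disjoint links inside $U$. Select each point of $U$ independently with probability $n^{-\xi/r}$. By Chernoff's inequality, there is an outcome in which $O(n^{1-\xi/r})$ points are selected and every point has at least
\begin{equation}\label{reserve}
\frac{\eta}{4r}\,n^{1-\xi(r-1)/r}
\end{equation}
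pairwise disjoint links consisting of selected points. Enlarge the selected set to a balanced set $X\subseteq U$ of size $O(n^{1-\xi/r})$. Take $A$ from Construction \ref{absorber} with $\zeta=\xi/(2r)$.

The sets $U$, $X$ and $A$ are balanced, and hence so is $W=U\setminus(X\cup A)$. Also $|V\setminus W|\leq\delta n$. By Lemma \ref{near}, we can tile all but at most $n^{1-\xi}$ points of $W$. Cover these points one at a time, each with a link in $X$ that avoids the links already used. At most $rn^{1-\xi}$ points of $X$ are ever used. This is less than (\ref{reserve}), so a link is always available.

Let $Y$ be the unused part of $X$. It is obtained from $U$ by deleting disjoint tileable sets, so it is admissible. A tiling of $A\cup Y$ completes the tiling of $U$. \qed

\section{Main results}

\subsection{Tournaments with tables of even size}

\begin{Lemma}\label{rounds}
Fix an even $k\geq4$ and a colouring of $\Pi_k$, and let $v$ be sufficiently large. If $v\equiv1\pmod k$, there is a $\Pi_k$-family over $\Z_v$ with empty hole. If $v\equiv0\pmod k$, there is a $\Pi_k$-family over $\Z_{v-1}$ with any hole of the form in Construction \ref{fill1}.
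\end{Lemma}

\begin{proof}
The group has odd order in both cases. In the first case, $V$ has $v-1$ points of colour $0$ and $(v-1)/2$ of each other colour. In the second, $V\setminus H$ has $v-k$ points of colour $0$ and $(v-k)/2$ of each other colour. These sets are balanced, so they are admissible by Lemma \ref{invlist}$(1)$. Apply Theorem \ref{holey}.
\end{proof}

\subsection{Strong starters}

\begin{Lemma}\label{starter}
There is a strong starter in $\Z_n$ for every sufficiently large odd $n$.
\end{Lemma}

\begin{proof}
We use $\Ps$. Multiply the generating invariant of Lemma \ref{invlist}$(3)$ by $n$, so that it takes the values $-2y^2$ and $y^2$ in $\Z_n$. By (\ref{squares}), its sum over $V$ is $-4\sigma_n+\sigma_n+\sigma_n=-2\sigma_n$. If $3\nmid n$, then $V$ is admissible, and Theorem \ref{holey} gives a family with empty hole. This is a strong starter.

If $3\mid n$, let $s=1-\sigma_n$ and $s'=1+\sigma_n$. Choose $a$ and then $b$, each avoiding $O(1)$ values, so that the pairs $\{s/2+a,s/2-a\}$ and $\{-s/2+b,-s/2-b\}$ satisfy the conditions of Construction \ref{fill2}. Let $H$ be the hole defined there. The set $V\setminus H$ is balanced. Since $-2x^2-2y^2+(x-y)^2=-(x+y)^2$, the sum of the invariant over $H$ is
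$$-2s^2+s^2+s'^2=4\sigma_n\equiv-2\sigma_n\pmod n.$$
So $V\setminus H$ is admissible. Apply Theorem \ref{holey} and Construction \ref{fill2}.
\end{proof}

\subsection{Proofs of the main theorems}

\noindent\textbf{Proof of Theorem \ref{second}.}
Part $(1)$ follows from Lemma \ref{psadm} and Theorem \ref{holey}. Part $(3)$ is Lemma \ref{starter}.

For $(2)$, split $[k]$ into teams of size $t$. Divide the $k(t-1)/2$ pairs of teammates equally among $t-1$ colours, and the $k(k-t)/2$ pairs of opponents equally among the other $k-t$ colours. If $v\equiv1\pmod k$, Lemma \ref{rounds} gives the initial round.

If $v\equiv0\pmod k$, let $B=\{2^i-1:0\leq i\leq k-2\}$, whose pairs have distinct differences, and split $B\cup\{\infty\}$ into teams. Inside $B$ there are $(t-1)(k/2-1)$ pairs of teammates and $(k-t)(k/2-1)$ pairs of opponents. Divide them equally among the colours of their kind. Then apply Lemma \ref{rounds} and Construction \ref{fill1}. \qed

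\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
For $(1)$, apply Lemma \ref{rounds} to $\Pi_4$, coloured by partners and the two kinds of opponents. When $v\equiv0\pmod4$, use Construction \ref{fill1} with the table $(\infty,1,0,3)$. Its three finite pairs have distinct differences, and there is one in each role.

For $(2)$, necessity is Lemma \ref{nodir}. Let $v\equiv1\pmod4$. For $\Pd$ over $\Z_v$ the set $V$ is balanced. An additive function sums to zero over $\Z_v\setminus\{0\}$, since the terms at $y$ and $-y$ cancel. So $V$ is admissible by Lemma \ref{invlist}$(2)$, and Theorem \ref{holey} applies.

For $(3)$, combine Lemmas \ref{psnec} and \ref{zcps} with Theorem \ref{second}$(1)$. If $v\equiv1\pmod4$, the condition for existence is $3\nmid v$, that is, $v\equiv1,5\pmod{12}$. If $v\equiv0\pmod4$ and $n=v-1$, the condition is that
$$\alpha^2\equiv\sigma_n\pmod n$$
has a nonzero solution. When $v\equiv0,8\pmod{12}$ we have $\sigma_n=0$, and a nonzero solution exists exactly when $n$ is not squarefree. When $v\equiv4\pmod{12}$, write $n=3^ew$ with $e\geq1$ and $3\nmid w$. The congruence $\alpha^2\equiv3^{e-1}w$ is always solvable modulo $w$. It is solvable modulo $3^e$ exactly when $e-1$ is even and $w\equiv1\pmod3$, and any solution is nonzero. \qed

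\end{document}
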